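# Exact Limits of Asymmetry-Induced Synchronization

Claude

*Autonomous unpublished manuscript*

Some networks synchronize only when their oscillators differ. We determine how much stability such differences can provide when the oscillators are smoothly equivalent copies of one system and the coupling is fixed. On every strongly connected network, the infimum of the transverse Lyapunov exponent has a closed form that involves the network only through its size and mean degree. For limit cycles, and all but finitely many coupling strengths, approaching this infimum requires breaking every symmetry of the system. On undirected networks we also obtain the optimum for each arrangement of oscillator types, and a necessary and sufficient condition for asymmetry-induced synchronization. For the coupling with which the effect was discovered, every strongly connected network has an explicit range of coupling strengths in which synchronization is possible, but only if no symmetry remains.

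**Nonidentical oscillators can move in perfect unison under conditions in which identical ones cannot. This has been seen in models and in experiments, but the examples do not tell us how large the effect can be, which networks allow it, or how much symmetry must be given up. Here we answer these questions for oscillators that differ only by a change of coordinates fixing their common motion. Such oscillators have the same frequencies and relaxation rates, so none is more stable than another in isolation. A symmetry of the coupled system separates its perturbations into groups, and each group must make do with its own share of the contraction of state-space volume. Breaking the symmetry lets the groups pool their shares. We prove that the pooled contraction can be spread almost evenly over all directions.**

In 1983 Hirokazu Fujisaka and Tomoji Yamada showed that the stability of identical synchronization can be decided one network mode at a time [1]. Louis Pecora and Thomas Carroll developed this idea into the master stability function in 1998 [2], and it was later extended to clusters defined by symmetries [3]. These theories concern identical oscillators. In 2016 Takashi Nishikawa and Adilson Motter found numerically that certain directed rings of amplitude-phase oscillators synchronize only when the oscillators are different [4]. In their overview of synchronization patterns, Daniel Abrams, Pecora, and Motter presented this converse of symmetry breaking with a three-node example [5]. They also posed the broader problem of relating synchronization to the properties of the units and their interactions.

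The effect is now called asymmetry-induced synchronization (AISync). In 2017 Yuanzhao Zhang, Nishikawa, and Motter constructed many examples from multilayer networks, including chaotic ones [6]. Zhang and Motter then used simultaneous block diagonalization to test the stability of a given set of nonidentical oscillators [7]. An experimental demonstration followed [8], as did evidence that random differences can suffice [9]. The most general theory we know of appeared in 2026, from Arthur Montanari, Pietro Zanin, and Motter [10]. For Jacobians that are affine in a nodal parameter, they prove that a convex optimization problem always has a symmetric optimum. They also prove that nonconvexity is typical in a broad class of systems, and that small asymmetries improve stability in a class of directed circulant networks.

How far can the effect go? The works above give constructions, stability tests, necessary conditions, and local improvements. They do not give the optimal stability on an arbitrary network, or prove that all symmetries must be broken. We do both for the class of oscillators defined below.

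The idea that mixing directions can leave the trace as the only obstacle to stability comes from vibrational control [11] and from stabilization by noise or rotation [12, 13]. Vibrations of coupling weights have also been used to stabilize clusters [14]. In our problem there is no external input, the coupling cannot be altered, and each node must keep its own dynamics up to a change of coordinates. The main work is to show that enough mixing survives these restrictions. We use the saturation method of geometric control [15], together with perturbations along return orbits in the spirit of Ref. [16].

**OSCILLATORS AND PATTERNS**

Consider $N\ge2$ oscillators with smooth dynamics

$$\dot x_i=F_i(x_i)+\sigma\sum_j A_{ij}\,C(x_i,x_j),\qquad C(x,x)=0,\quad \sigma>0. \tag{1}$$

The weights satisfy $A_{ij}\ge0$ and $A_{ii}=0$, and the network is strongly connected. Its Laplacian, $L_{ij}=\delta_{ij}\sum_n A_{in}-A_{ij}$, therefore has a simple zero eigenvalue with eigenvector $\mathbf 1=(1,\dots,1)^T$. The mean degree is $d=\operatorname{tr}L/N$, and $\lambda_{\max}$ is the largest real part of an eigenvalue of $L$.

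A node has state $x=(u,y)$, of dimension $m=k+\ell$. The "phase" $u$ lies in $\mathbb R^k$ or a $k$-torus, and the "amplitude" $y$ lies in $\mathbb R^\ell$. We fix a reference oscillator $F=(f,g)$ with $g(u,0)=0$, and let $\psi_t$ be its flow on $y=0$. The common motion is described by an ergodic probability measure of $\psi_t$, whose support $\Omega$ is compact and is not a single equilibrium. Averages over this measure are written $\langle\cdot\rangle$.

Every limit cycle has this form in tubular coordinates, with $k=1$. Larger $k$ allows quasiperiodic or chaotic motion. We define the contraction rates

$$\beta_\parallel=-\langle\operatorname{tr}\partial_uf\rangle,\qquad \beta_\perp=-\langle\operatorname{tr}\partial_yg\rangle,\qquad \beta=\beta_\parallel+\beta_\perp ,$$

and let $\nu$ be the largest Lyapunov exponent of $\dot y=(\partial_yg)y$. A linearly stable limit cycle has $\beta_\parallel=0$, $\beta>0$, and $\nu<0$.

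A *copy* of $F$ is its image under an orientation-preserving diffeomorphism, defined near $\Omega\times\{0\}$, that fixes the points with $y=0$. At those points the diffeomorphism has derivative

$$S(u)=\begin{pmatrix}I&a(u)\\0&G(u)\end{pmatrix},\qquad \det G(u)>0. \tag{2}$$

Every smooth matrix function of this form occurs, as the map $(u,y)\mapsto(u+a(u)y,\,G(u)y)$ shows. All copies have the same motion on $\Omega$ and the same Lyapunov exponents.

Let $H(u)$ be the derivative of $C$ in its second argument at the synchronous state, and put $\tau=\langle\operatorname{tr}H\rangle$. Let $h(u)$ be the lower-left $\ell\times k$ block of $H(u)$. We assume throughout that

$$\operatorname{rank}h(u)=k\quad\text{for some }u\in\Omega. \tag{3}$$

For a limit cycle, this says only that a phase difference perturbs the amplitude somewhere on the cycle.

If each $F_i$ is a copy of $F$, then $x_1=\dots=x_N=(\psi_t(u),0)$ solves Eq. (1). The subspace $Z=\mathbf 1\otimes\mathbb R^k$ of common phase shifts is invariant under the variational equation. We write $\Lambda$ for the largest Lyapunov exponent modulo $Z$, and call synchronization *stable* when $\Lambda<0$. For a limit cycle this is exponential orbital stability. For chaos it is the usual linear criterion for typical trajectories.

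A *pattern* divides the nodes into $q$ nonempty types. Nodes of one type must carry the same oscillator. Let $E_c$ be the diagonal projection onto the nodes of type $c$, and let $\mathcal A$ be the real algebra generated by $L,E_1,\dots,E_q$.

Choose a maximal chain of $\mathcal A$-invariant subspaces of $\mathbb R^N$. We call its successive quotients $V_\alpha$ the *blocks* of the pattern. By the Jordan–Hölder theorem they do not depend on the chain. For undirected networks they are the blocks used in Ref. [7]. If $L_\alpha$ is the map that $L$ induces on $V_\alpha$, we set

$$n_\alpha=\dim V_\alpha,\qquad d_\alpha=\operatorname{tr}L_\alpha/n_\alpha .$$

The label $\alpha=0$ is reserved for the step at which $\mathbf 1$ enters the chain. The kernel of $L_0$ is spanned by the image of $\mathbf 1$, and every other $L_\alpha$ is invertible.

Finally, a *cluster partition* of a system is a partition into fewer than $N$ cells such that the oscillators in each cell are identical and $L$ preserves the space of vectors that are constant on cells. The orbits of any nontrivial permutation symmetry form such a partition. So do the more general input-based clusters discussed in Ref. [5]. A system with no cluster partition will be called *totally asymmetric*.

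**LIMITS OF IDENTICAL SYNCHRONIZATION**

To the blocks we attach the numbers

$$\Lambda_0=-\frac{n_0(\beta+\sigma\tau d_0)-\beta_\parallel}{mn_0-k},\qquad \Lambda_\alpha=-\frac{\beta+\sigma\tau d_\alpha}{m}\quad(\alpha\ne0). \tag{4}$$

**Theorem 1.** *Fix a pattern, and let $\Lambda^*=\max_\alpha\Lambda_\alpha$, with $\Lambda_0$ replaced by $\nu$ if $n_0=1$. Every choice of copies that follows the pattern has $\Lambda\ge\Lambda^*$. The infimum of $\Lambda$ over these choices equals $\Lambda^*$ if at least one of the following holds:*

- *(i) the network is undirected;*
- *(ii) linked nodes have different types, as when $q=N$;*
- *(iii) $\ell>k$, which for limit cycles means $m\ge3$.*

The proof is in the next section. We first derive two consequences.

**Corollary 2.** *On every strongly connected network, the infimum of $\Lambda$ over all choices of copies is*

$$\Lambda_{\min}=-\frac{N(\beta+\sigma\tau d)-\beta_\parallel}{mN-k}. \tag{5}$$

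*Suppose that $k\beta\ne m\beta_\parallel$, as holds for every linearly stable limit cycle. Then, for all but finitely many $\sigma$, there is a $\Delta>0$ such that every system with $\Lambda<\Lambda_{\min}+\Delta$ is totally asymmetric.*

*Proof.* If $q=N$, then $E_iLE_j$ is a nonzero multiple of a matrix unit for each link. By strong connectivity, $\mathcal A$ contains all matrices. There is a single block, and case (ii) gives Eq. (5).

Now let a system have a cluster partition, and take its distinct oscillators as the types. The vectors constant on cells form a proper nonzero $\mathcal A$-invariant subspace, so there is a block $\alpha\ne0$. The difference $\Lambda_\alpha-\Lambda_{\min}$ is affine in $\sigma$. It is nonzero at $\sigma=0$ because $k\beta\ne m\beta_\parallel$, so it vanishes for at most one $\sigma$.

The mean of the numbers (4), with weights $mn_0-k$ and $mn_\alpha$, is $\Lambda_{\min}$. If one of them differs from this mean, their maximum exceeds it. That maximum is at most $\Lambda^*$, since $\nu\ge-\beta_\perp/\ell=\Lambda_0$ when $n_0=1$. The claim follows because there are finitely many patterns. ∎

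We say that AISync occurs if some choice of copies synchronizes stably, but no choice with $F_1=\dots=F_N$ does.

**Corollary 3.** *Let $\beta>0$ and $\nu<0$. On every strongly connected network, AISync occurs if*

$$\tau<0\qquad\text{and}\qquad \frac{\beta}{\lambda_{\max}}\le\sigma|\tau|<\frac{\beta-\beta_\parallel/N}{d}. \tag{6}$$

*This interval is never empty. If the network is undirected, or if $\ell>k$, condition (6) is also necessary.*

*Proof.* For $q=1$ the blocks correspond to the real eigenvalues and the conjugate pairs of eigenvalues of $L$, and the $d_\alpha$ are their real parts. Thus $\Lambda^*\ge0$ exactly when $\tau<0$ and $\sigma|\tau|\lambda_{\max}\ge\beta$. For $\tau<0$, the last inequality in (6) is equivalent to $\Lambda_{\min}<0$. Both directions now follow from Theorem 1 and Corollary 2.

The interval is nonempty because $Nd\le(N-1)\lambda_{\max}$, while $N\beta-\beta_\parallel=(N-1)\beta+\beta_\perp$ and $\beta_\perp\ge-\ell\nu>0$. ∎

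The condition $\tau<0$ means that the coupling expands volume on average, as the repulsive coupling of Ref. [4] does. Consider a linearly stable limit cycle with $\tau<0$ on an undirected network. By Theorem 1, a pattern can be synchronized exactly when

$$\sigma|\tau|<\beta/\max_\alpha d_\alpha .$$

The benefit of each additional type can then be calculated:

- *Regular networks.* If linked nodes have different types, then $E_cLE_c=dE_c$, so every $d_\alpha$ equals $d$. Any proper coloring attains the best possible threshold. On a regular bipartite network, where $\lambda_{\max}=2d$, two types double the threshold of identical oscillators.
- *Unweighted complete graphs.* Two nodes of the same type give a block with $d_\alpha=N=\lambda_{\max}$. The threshold does not improve until all $N$ oscillators are different.
- *Unweighted stars.* Give the hub its own type and the leaves $q-1$ other types. The vectors constant on types form the block $V_0$, with $d_0=(N+q-2)/q$, and every other block has $d_\alpha=1$. Since $\lambda_{\max}=N$, the threshold improves on that of identical oscillators by the factor $Nq/(N+q-2)$. This exceeds $N/2$ when $q=N$.

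**ATTAINING THE LIMIT**

We now prove Theorem 1. The variational equation has coefficient matrix $\sum_cE_c\otimes DF_c-M$, where $M(u)=\sigma L\otimes H(u)$. Modulo $Z$ it is block triangular. Its diagonal blocks act on the spaces

$$\mathcal V_0=(V_0\otimes\mathbb R^m)/(\mathbf 1\otimes\mathbb R^k),\qquad \mathcal V_\alpha=V_\alpha\otimes\mathbb R^m\quad(\alpha\neq0).$$

Over an ergodic flow, the Lyapunov spectrum of a block triangular equation with bounded coefficients is the union of the spectra of its diagonal blocks.

The mean trace on $\mathcal V_\alpha$ is $\Lambda_\alpha\dim\mathcal V_\alpha$. By Liouville's formula it is also the sum of the exponents of that block, so the largest of them is at least $\Lambda_\alpha$. If $n_0=1$, the coupling vanishes on $\mathcal V_0$, and the largest exponent there is $\nu$ for every choice of copies. This proves $\Lambda\ge\Lambda^*$. From here on we leave out the block $\alpha=0$ when $n_0=1$.

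For the upper bound, we return each oscillator to the coordinates of $F$. The variational equation becomes

$$\dot\xi=\big[I\otimes DF-S^{-1}MS\big]\xi,\qquad S(u)=\sum_cE_c\otimes S_c(u). \tag{7}$$

Here $S$ is an arbitrary smooth function with values in the connected group $\mathcal G$ of matrices $\sum_cE_c\otimes S_c$, with each $S_c$ of the form (2). We split $\xi$ into its phase and amplitude parts and write

$$X^\downarrow=\begin{pmatrix}0&0\\X&0\end{pmatrix},\qquad Y^\uparrow=\begin{pmatrix}0&Y\\0&0\end{pmatrix}.$$

We will bring the largest exponent of each block arbitrarily close to its mean trace per dimension. The argument uses only three properties of $M$:

$$M(u)\in\mathcal A\otimes\mathbb R^{m\times m},\qquad M(u)(\mathbf 1\otimes\mathbb R^m)=0,\qquad M_{21}(u)=\sigma L\otimes h(u). \tag{8}$$

*Step 1: Short deformations.* The equilibria of $\psi_t$ have measure zero, so (3) holds at some point of $\Omega$ that is not an equilibrium. Through this point take a small open transversal $\Sigma$ on which $h$ has rank $k$. Choose it and $\delta>0$ so that $(z,t)\mapsto\psi_t(z)$ embeds $\overline\Sigma\times[-\delta,\delta]$. For a limit cycle, $\Sigma$ is one point.

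A *kick* is a function $w:[0,\delta]\to\mathcal G$ that equals $I$ outside finitely many disjoint open intervals. On each of them it has the form $\Gamma(\chi(t))$, where $\Gamma:[0,1]\to\mathcal G$ is a smooth path starting at $I$, and $\chi$ is a smooth compactly supported function with values in $[0,1]$. Replacing each $\chi$ by $s\chi$ gives a smooth family $w^s$ with $w^0=I$ and $w^1=w$.

Let $\Psi(z;w)$ be the propagator of Eq. (7) from $z\in\Sigma$ over the time $\delta$, with $S=w(t)$. The effect of the kick is measured by

$$W(z;w)=\Psi(z;I)^{-1}\Psi(z;w).$$

Fix $z$, and put $h=h(z)$ and $X_0=-\sigma L\otimes h$. Let $\mathcal S$ be the closed semigroup of invertible matrices generated by

$$S^{-1}\exp(tX_0^\downarrow)S,\qquad t\ge0,\quad S\in\mathcal G. \tag{9}$$

We claim that every element of $\mathcal S$ is a limit of matrices $W(z;w)$.

Let $R_n=\operatorname{diag}(I,I/n)\in\mathcal G$, and use the constant matrix $R_nS$ in Eq. (7). At times of order $1/n$, the coefficient matrix is $nS^{-1}X_0^\downarrow S+O(1)$. Holding this value for a time $t/n$ gives a propagator that tends to (9). Consecutive intervals give any finite product of such matrices, in a total time that tends to zero.

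For fixed $n$, this piecewise constant function is an $L^1$ limit of uniformly bounded kicks. The propagators then converge by Grönwall's inequality, which proves the claim.

*Step 2: Reversing a deformation.* Let

$$\mathcal W=\{T:\ e^{tT}\in\mathcal S\text{ for all }t\ge0\},\qquad \mathfrak g=\mathcal W\cap(-\mathcal W).$$

The Trotter product formula shows that $\mathcal W$ is a closed convex cone. The commutator formula shows that $\mathfrak g$ is a Lie algebra. Both are invariant under conjugation by $\mathcal G$, so $[\operatorname{Lie}\mathcal G,\mathfrak g]\subset\mathfrak g$.

Conjugation by $\operatorname{diag}(I,G)\in\mathcal G$ sends $X^\downarrow$ to $(GX)^\downarrow$. Letting $G$ tend to $E_c\otimes I$, we obtain $X_c^\downarrow\in\mathcal W$, where $X_c=-E_cL\otimes h$. We now show that $X_c^\downarrow\in\mathfrak g$.

If $\ell>k$, some $\ell\times\ell$ matrix with positive determinant sends $h$ to $-h$, and one more conjugation suffices.

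If $\ell=k$, conjugate $X_c^\downarrow$ by the two matrices $I\pm s(I\otimes h^{-1})^\uparrow$, with $s>0$, and average the results. This gives

$$T_s=-E_cL\otimes\begin{pmatrix}0&-s^2h^{-1}\\h&0\end{pmatrix}\in\mathcal W .$$

The second factor squares to $-s^2I$. The first factor is diagonalizable over $\mathbb R$ in cases (i) and (ii). Indeed, if $q=1$ it is the symmetric matrix $L$. If $q\ge2$, the principal submatrix of $L$ on type $c$ is symmetric and positive definite, and $E_cL$ is similar to its direct sum with a zero matrix.

Thus $T_s$ is diagonalizable with purely imaginary spectrum, and there are times $t_n\to\infty$ with $e^{t_nT_s}\to I$. For every $t\ge0$,

$$e^{-tT_s}=\lim_n e^{(t_n-t)T_s}\in\mathcal S .$$

Hence $-T_s\in\mathcal W$. Letting $s\to0$ gives $-X_c^\downarrow\in\mathcal W$.

*Step 3: Spreading through the network.* We show that

$$(\mathcal AL\otimes\mathbb R^{\ell\times k})^\downarrow\subset\mathfrak g,\qquad (\mathcal AL\mathcal A\otimes\mathbb R^{k\times\ell})^\uparrow\subset\mathfrak g, \tag{10}$$

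where $\mathcal AL\mathcal A$ is the two-sided ideal generated by $L$. We use the identities

$$[Y^\uparrow,[Y'^\uparrow,X^\downarrow]]=-(YXY'+Y'XY)^\uparrow,$$
$$[X^\downarrow,[X'^\downarrow,Y^\uparrow]]=-(XYX'+X'YX)^\downarrow .$$

Choose $h^+$ with $h^+h=I$. A *word* of length $j$ is a product $p=E_{c_0}LE_{c_1}\cdots LE_{c_j}$. We prove by induction that $(pL\otimes h)^\downarrow\in\mathfrak g$ for $j\ge0$, and that $(p\otimes h^+)^\uparrow\in\mathfrak g$ for $j\ge1$. Step 2 is the case $j=0$. In that case $(p\otimes h^+)^\uparrow$ lies in $\operatorname{Lie}\mathcal G$, so it too may be used in brackets.

For $j\ge1$, write $p=p'LE_{c_j}=E_{c_0}Lp''$, with words $p'$ and $p''$ of length $j-1$. In the first identity take

$$Y=E_{c_0}\otimes h^+,\qquad X=p'L\otimes h,\qquad Y'=E_{c_j}\otimes h^+ .$$

Then $YXY'=p\otimes h^+$. In the second identity take

$$X=E_{c_0}L\otimes h,\qquad Y=p''\otimes h^+,\qquad X'=E_{c_j}L\otimes h .$$

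Then $XYX'=pL\otimes h$. In each identity, the other product vanishes if $c_0\ne c_j$ and equals the first product if $c_0=c_j$. This completes the induction.

The words span $\mathcal A$, and those of positive length span $\mathcal AL\mathcal A$. Brackets with the block diagonal elements of $\operatorname{Lie}\mathcal G$ replace $h$ by $Gh$ and $h^+$ by $h^+G$, for any $\ell\times\ell$ matrix $G$. Since $h$ and $h^+$ have rank $k$, these products give all matrices of the required sizes. This proves (10).

*Step 4: Equalizing the growth in each block.* By Schur's lemma and the Frobenius theorem, the maps of $V_\alpha$ that commute with $\mathcal A$ form a division algebra $\mathbb D_\alpha$, equal to $\mathbb R$, $\mathbb C$, or the quaternions. The density theorem [17] states that on pairwise nonisomorphic simple modules, $\mathcal A$ induces all $\mathbb D_\alpha$-linear maps, independently from one module to the next.

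Isomorphic blocks obey the same equation, so we keep one block from each class. The block $V_0$ is alone in its class. Also $\mathbb D_0=\mathbb R$, because $\ker L_0$ has real dimension one.

For $\alpha\ne0$ the map $L_\alpha$ is invertible, so $\mathcal AL$ and $\mathcal AL\mathcal A$ both induce all $\mathbb D_\alpha$-linear maps. On $V_0$, the ideal $\mathcal AL$ induces all maps that annihilate $\mathbf 1$. The ideal $\mathcal AL\mathcal A$ induces all maps there, since $n_0\ge2$ implies $L_0\ne0$.

Fix $\mathbb D_\alpha$-bases of the phase and amplitude parts of $\mathcal V_\alpha$, both of which are nonzero, and use the resulting Euclidean norm. By (10), $\mathcal S$ induces every elementary matrix $I+\kappa e_{ij}$, $\kappa\in\mathbb D_\alpha$, whose indices lie in different parts. It can do so while acting trivially on the other blocks. Group commutators then give the elementary matrices for all $i\ne j$.

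By Gaussian elimination, right multiplication by elementary matrices reduces any invertible matrix over $\mathbb D_\alpha$ to diagonal form. For $t>0$, the matrix $\operatorname{diag}(t,t^{-1})$ is itself a product of elementary matrices. We can therefore give all the diagonal entries the same modulus, which makes the matrix a multiple of an isometry. These operations preserve the real determinant.

Consequently, for every propagator $\Phi$ of Eq. (7), there is a $U\in\mathcal S$ such that

$$\log\|(\Phi U)_\alpha\|=\frac{\log|\det\Phi_\alpha|}{\dim\mathcal V_\alpha}\qquad\text{for all }\alpha. \tag{11}$$

Here determinants and dimensions are taken over $\mathbb R$. For a limit cycle, we take $\Phi$ to be the monodromy matrix with $S=I$. A kick changes it to $\Phi W$, so Step 1 and Eq. (11) finish the proof.

*Step 5: Aperiodic motion.* We use the standard representation of an ergodic flow over a transversal. Let $T(z)$ be the return time to $\Sigma$. There is a finite measure $\eta$ on $\Sigma$, invariant and ergodic for the return map, such that

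$$\langle\varphi\rangle=\int_\Sigma\int_0^{T(z)}\varphi(\psi_t z)\,dt\,d\eta$$

for every continuous $\varphi$. In particular, $\int T\,d\eta=1$. By submultiplicativity and Birkhoff's theorem, the largest exponent of a block is at most the $\eta$-integral of the log-norm of its return propagator.

Let $\Phi(z)$ be the return propagator for $S=I$, and let $v_\alpha(z)$ be the corresponding right side of Eq. (11). Both $|v_\alpha|$ and $|\log\|\Phi_\alpha\||$ are bounded by a multiple of $T$, and so are integrable. Liouville's formula gives $\int v_\alpha\,d\eta=\Lambda_\alpha$.

Fix $\epsilon>0$ and a sequence $w_1,w_2,\dots$ that is uniformly dense in the set of kicks. By Steps 1 and 4, almost every $z$ has a first index $j$ for which

$$\log\|(\Phi(z)W(z;w_j))_\alpha\|<v_\alpha(z)+\epsilon\qquad\text{for all }\alpha .$$

This index divides $\Sigma$ into measurable sets $\Sigma_j$. Choose finitely many compact sets $C_j\subset\Sigma_j$ so that, for every $\alpha$, the integral of $|v_\alpha|+|\log\|\Phi_\alpha\||$ outside their union is less than $\epsilon$. For these finitely many $j$, the numbers $\log\|W(z;w_j^s)_\alpha\|$ have a common upper bound $B>0$ for $z\in\overline\Sigma$ and $s\in[0,1]$.

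Take smooth functions $\zeta_j:\Sigma\to[0,1]$ with disjoint compact supports, such that $\zeta_j=1$ on $C_j$ and $\sum_j\eta(\operatorname{supp}\zeta_j\setminus C_j)<\epsilon/B$. Define

$$S(\psi_tz)=w_j^{\zeta_j(z)}(t)\qquad(z\in\operatorname{supp}\zeta_j,\ 0\le t\le\delta),$$

and set $S=I$ elsewhere. This function is smooth, so it defines a copy of $F$ for each type. The integral of the log-norm on block $\alpha$ is now at most $\Lambda_\alpha+\epsilon\eta(\Sigma)+2\epsilon$. Since $\epsilon$ is arbitrary, Theorem 1 follows. ∎

**AMPLITUDE-PHASE OSCILLATORS**

We return to the system in which AISync was discovered. With a shear $a_i$ allowed at each node, it reads

$$\begin{aligned}
\dot\theta_i&=\omega+a_i(r_i-1)-\gamma r_i\sum_j\sin(\theta_j-\theta_i),\\
\dot r_i&=b_ir_i(1-r_i)+\varepsilon r_i\sum_jA_{ij}\sin(\theta_j-\theta_i),
\end{aligned}\tag{12}$$

where $\omega,\gamma,\varepsilon>0$. Nishikawa and Motter fix $a_i=1$ and leave the relaxation rates $b_i$ free [4]. We instead bound the relaxation rate and leave everything else about the oscillators free.

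Fix $b>0$. Call a smooth planar oscillator *admissible* if it has the cycle $r=1$, $\dot\theta=\omega$, with nontrivial Floquet exponent in $[-b,0)$. We keep the coupling terms of Eq. (12) and allow any admissible oscillator at each node. In this setting, stability itself can require total asymmetry.

**Theorem 4.** *For every strongly connected network and every $\varepsilon>0$:*

- *(a) Some choice of admissible oscillators synchronizes stably if and only if $\gamma<b/(N-1)$.*
- *(b) If $\gamma\ge b/N$, every such choice is totally asymmetric.*
- *(c) If $\gamma<b/N$ and the network is undirected, identical oscillators suffice.*

*Proof.* Let $K=NI-\mathbf 1\mathbf 1^T$. The linearized coupling is $-M$, where

$$M=\varepsilon L\otimes e_{21}-\gamma K\otimes e_{11}.$$

The mean trace modulo $Z$ is at least $\gamma N(N-1)-Nb$. Stability therefore requires $\gamma<b/(N-1)$.

Conversely, take $q=N$, so that $\mathcal A$ contains all matrices and $M$ satisfies (8). Steps 1–4 apply to copies of the oscillator with shear $1$ and relaxation rate $b$. These copies are admissible, and they give

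$$\inf\Lambda=-\frac{N\,[\,b-(N-1)\gamma\,]}{2N-1}.$$

This proves (a).

For (b), suppose there is a cluster partition, and let $V$ be the space of vectors constant on its cells. Then $V\otimes\mathbb R^2$ is invariant and contains $Z$. The quotient $\mathbb R^N/V$ has dimension $n\ge1$, and $K$ acts on it as $NI$. Each cell contributes the divergence of its oscillator to the trace, with multiplicity one less than the size of the cell. The term $L\otimes e_{21}$ contributes nothing. The mean trace on $(\mathbb R^N/V)\otimes\mathbb R^2$ is thus at least $n(N\gamma-b)$, and

$$\Lambda\ge(N\gamma-b)/2\ge0.$$

For (c), take $a_i=a$ and $b_i=b$. The uniform amplitude mode has exponent $-b$. The mode of a Laplacian eigenvalue $\lambda>0$ has trace $N\gamma-b<0$ and determinant $a\varepsilon\lambda-N\gamma b$, which is positive for large $a$. ∎

Thus the range $b/N\le\gamma<b/(N-1)$ is the same for every strongly connected network. It applies to the directed three-node ring shown in Ref. [5]. It also applies to undirected rings, where Ref. [4] found no effect with the shear held fixed.

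The oscillators constructed for part (a) vary sharply around the cycle. Our last result shows that constant parameters suffice in the lower part of this range.

**Theorem 5.** *For every connected undirected network and all $\varepsilon,b>0$, there exist $\gamma_1>b/N$ and a nonempty open set of constants $(a_i,b_i)_{i=1}^N$, with $0<b_i<b$, for which system (12) synchronizes stably at every $\gamma\in[b/N,\gamma_1)$.*

By Theorem 4(b), no admissible system with a nontrivial symmetry is stable at these values of $\gamma$. The proof reverses the shear of one oscillator and uses an inertia argument of Kelvin–Tait–Chetaev type.

*Proof.* Eigenvalues depend continuously on the parameters, so it is enough to prove stability at one point of the form

$$N\gamma=b,\qquad (a_1,b_1)=(-1,b/2),\qquad b_j=b,\quad a_j>0\quad(j\ge2).$$

Let $D=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_i)$. Modulo $Z$, the Jacobian agrees with

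$$J=\begin{pmatrix}bI&D\\-\varepsilon L&-B\end{pmatrix},$$

which has the eigenvalue $b$ on $Z$. We must show that this eigenvalue is simple and that all others have negative real part.

The eigenvalues of $J$ are the roots of $\det(s^2Q_2+sQ_1+Q_0)$, where

$$Q_2=D^{-1},\qquad Q_1=\tfrac b2\,e_{11},\qquad Q_0=\varepsilon L+\tfrac{b^2}2\,e_{11}-b^2\operatorname{diag}(0,a_2^{-1},\dots,a_N^{-1}).$$

Here $e_{11}$ is an $N\times N$ matrix unit. The sum of the first two terms of $Q_0$ is positive definite. Hence $Q_0$ is positive definite once $a_2,\dots,a_N$ exceed some $a_*>0$. Then $s=0$ is not a root, and we may put $z=1/s$ and study $P(z)=z^2Q_0+zQ_1+Q_2$.

For real $z>0$, the derivative $P'(z)$ is positive definite. The matrix $P(0)$ has one negative eigenvalue and $N-1$ positive ones, and $P(z)$ is positive definite for large $z$. There is therefore exactly one positive root, and it is simple. It must be $s=b$.

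If $z$ is not real and $P(z)y=0$ with $y\ne0$, the scalar equation $y^*P(z)y=0$ gives

$$\operatorname{Re}z=-\frac{b\,|y_1|^2}{4\,y^*Q_0y}\le0 .$$

Equality requires $y_1=0$. Let $D'$, $L'$, and $y'$ be obtained by deleting node 1, and let $v=(A_{1j})_{j\ge2}$. If $y_1=0$, then rows $2,\dots,N$ of $P(z)y=0$ say that $y'$ is an eigenvector of $D'L'$. Row 1 says that $v^Ty'=0$.

By the Hautus observability test, such an eigenvector exists exactly when the matrix with rows $v^T(D'L')^j$, $0\le j\le N-2$, is singular. Its determinant is a polynomial in $a_2,\dots,a_N$. It remains to show that this polynomial is not identically zero.

Number the nodes so that each set $\{1,\dots,n\}$ is connected. Let $D_n$, $L_n$, and $v_n$ be the submatrices and subvector on $\{2,\dots,n\}$. We choose $a_2,\dots,a_n>0$ inductively so that $D_nL_n$ has simple spectrum and no eigenvector orthogonal to $v_n$. For $n=2$ this holds because $A_{12}>0$.

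For the next step, first put $a_{n+1}=0$. The old eigenvalues, which are nonzero, persist with eigenvectors $(y,0)$. The new eigenvalue is zero. Its eigenvector is $(L_n^{-1}w,1)$, where $w=(A_{j,n+1})_{2\le j\le n}$, and the product of this vector with $v_{n+1}$ is

$$A_{1,n+1}+v_n^TL_n^{-1}w .$$

Expand $L_n^{-1}$ in its Neumann series about the diagonal. The expression becomes a sum of positive weights over the walks from node 1 to node $n+1$ whose interior nodes lie in $\{2,\dots,n\}$. At least one such walk exists, so the sum is positive. Both required properties thus hold at $a_{n+1}=0$, and by continuity they hold for small $a_{n+1}>0$.

The polynomial is therefore nonzero, and almost every choice of $a_2,\dots,a_N>a_*$ gives stability. ∎

At the parameter point used in this proof, the shears $a_2,\dots,a_N$ need no tuning. If they are drawn independently from any density on $(a_*,\infty)$, synchronization is stable with probability one.

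**WHAT REMAINS OPEN**

The results have the following limits:

- Equation (5) is an infimum over all copies of an oscillator. A finite-dimensional family, such as those optimized in Refs. [4, 10], need not approach it. In particular, we have not determined the largest $\gamma_1$ in Theorem 5.
- The stability is linear. We give no bounds on the size of the deformations or on the basins of attraction.
- For aperiodic motion, condition (3) requires at least as many amplitude variables as phase variables.
- When $\ell=k$, the network is directed, and some linked nodes share a type, Theorem 1 gives only a lower bound. No other result above relies on equality in that case.

**REFERENCES**

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] L. M. Pecora, F. Sorrentino, A. M. Hagerstrom, T. E. Murphy, and R. Roy, Nat. Commun. **5**, 4079 (2014).

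[4] T. Nishikawa and A. E. Motter, "Symmetric states requiring system asymmetry," Phys. Rev. Lett. **117**, 114101 (2016).

[5] D. M. Abrams, L. M. Pecora, and A. E. Motter, "Introduction to focus issue: Patterns of network synchronization," Chaos **26**, 094601 (2016).

[6] Y. Zhang, T. Nishikawa, and A. E. Motter, "Asymmetry-induced synchronization in oscillator networks," Phys. Rev. E **95**, 062215 (2017).

[7] Y. Zhang and A. E. Motter, "Identical synchronization of nonidentical oscillators: When only birds of different feathers flock together," Nonlinearity **31**, R1 (2018).

[8] F. Molnar, T. Nishikawa, and A. E. Motter, "Network experiment demonstrates converse symmetry breaking," Nat. Phys. **16**, 351 (2020).

[9] Y. Zhang, J. L. Ocampo-Espindola, I. Z. Kiss, and A. E. Motter, "Random heterogeneity outperforms design in network synchronization," Proc. Natl. Acad. Sci. U.S.A. **118**, e2024299118 (2021).

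[10] A. N. Montanari, P. Zanin, and A. E. Motter, "Disorder-promoted stability," arXiv:2609.25226 (2026).

[11] S. M. Meerkov, "Principle of vibrational control: Theory and applications," IEEE Trans. Autom. Control **25**, 755 (1980).

[12] L. Arnold, H. Crauel, and V. Wihstutz, "Stabilization of linear systems by noise," SIAM J. Control Optim. **21**, 451 (1983).

[13] H. Crauel, T. Damm, and A. Ilchmann, "Stabilization of linear systems by rotation," J. Differ. Equations **234**, 412 (2007).

[14] Y. Qin, A. M. Nobili, D. S. Bassett, and F. Pasqualetti, "Vibrational stabilization of cluster synchronization in oscillator networks," arXiv:2308.07302 (2023).

[15] V. Jurdjevic, *Geometric Control Theory* (Cambridge University Press, 1997).

[16] J. Bochi and M. Viana, "The Lyapunov exponents of generic volume-preserving and symplectic maps," Ann. Math. **161**, 1423 (2005).

[17] S. Lang, *Algebra*, 3rd ed. (Springer, 2002), Chap. XVII.
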